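# A short proof that (Δ+1)-coloring takes O(n) bits and few rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of an $n$-vertex graph of maximum degree $\Delta$ are split between two players. Chang, Mishra, Nguyen and Salim proved that the players can find a $(\Delta+1)$-vertex coloring with $O(n)$ expected bits and $O(\log\log n\cdot\log\Delta)$ worst-case rounds. We give a short proof from first principles, with the better bound of $O(\log\log n+\log\Delta)$ rounds. It uses no concentration inequality, binary search or palette sparsification. A separate final section strengthens the result to $O(\log\log n)$ rounds and $O(n)$ bits with high probability.

## 1. Introduction

We use the model of [CMNS]. Alice and Bob know the vertex set $[n]=\{1,\dots,n\}$ and the maximum degree $\Delta\ge1$ of a simple graph. Each edge is given to exactly one of them. They share public randomness, and in each round each sends one message. (Requiring them to alternate at most doubles the number of rounds.) Both must output the same proper vertex coloring with $q=\Delta+1$ colors. We write $\log$ for $\log_2$. Inside asymptotic bounds, every logarithm is read as at least 1.

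### Previous results

Flin and Mittal [FM] gave a zero-error protocol with $O(n)$ expected bits and $O(n)$ expected rounds, and proved that $\Omega(n)$ bits are necessary even with constant error. Their high-probability bound is $O(n\log^*\Delta)$ bits in general, and $O(n)$ when $\Delta$ is small compared with $n$.

The main theorem of Chang, Mishra, Nguyen and Salim [CMNS, Theorem 1] keeps $O(n)$ expected bits and uses $O(\log\log n\cdot\log\Delta)$ rounds in the worst case. This is still the bound reported in the recent account [CDN, §1.4], and I know of no other proof of it. The edge-coloring results of [CMNS] are independent of this theorem and are not treated here.

### What is new

**Theorem 1.** *There is a protocol that always outputs a proper $(\Delta+1)$-coloring, sends $O(n)$ bits in expectation, and always ends within $O(\log\log n+\log\Delta)$ rounds.*

This implies the theorem of [CMNS]. Both proofs repeat random color trials, but we replace each of the three substantial parts of the earlier proof.

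| Task | In [CMNS] | Here |
|---|---|---|
| Sample a free color | The protocol of [FM]: guess the slack, subsample using Chernoff bounds, then binary search | Subtract two sums of indices |
| Keep many colors free | Track uncolored degrees with Chernoff bounds, with cases for low and high degree and for early and late trials | Forbid the first $\lfloor q/4^i\rfloor$ colors in trial $i$ |
| Color the remaining vertices | The palette sparsification theorem for list coloring [HKNT] | Send all their edges |

Simple variants of palette sparsification have since been found [AY, McG]. They bear only on the last row, where we need no such theorem.

Sections 2 and 3 contain the complete proof and use no cited result. Section 4, which Theorem 1 does not need, proves a stronger statement.

**Credit for ideas.** Random color trials are classical; see [Joh]. The inequality $|A|+|B|<q$ below also underlies [FM]. Our sampler is a stripped-down $\ell_0$-sampler [FIS, JST]. Finding a positive coordinate by sampling from a vector with positive sum is how [JST] find duplicates in streams. Reserving colors is a known device in distributed coloring; see, for example, [FHN]. The contribution here is to combine such a sampler with a geometrically shrinking reserve. Each trial then has a fixed cost per uncolored vertex and a constant success probability, whatever happened earlier.

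## 2. Sampling a free color

Suppose both players know a proper partial coloring. Let $v$ be an uncolored vertex with $d$ uncolored neighbors. Let $A$ and $B$ be the sets of colors on the neighbors of $v$ along Alice's and Bob's edges, respectively. Put
$$F=[q]\setminus(A\cup B),\qquad D=A\cap B.$$
The colors in $F$ are *free* for $v$. Since each edge belongs to only one player, $|A|+|B|\le\Delta-d$. Therefore
$$|F|-|D|=q-|A|-|B|\ge d+1. \tag{1}$$

Alice knows $[q]\setminus A$ and Bob knows $B$. These two sets differ exactly on $F\cup D$, so by (1), most colors on which they differ are free. The following procedure tries to isolate one difference.

> **Sample$(v,k)$.** Publicly draw independent uniform colors $c_1,\dots,c_{2^k}\in[q]$.
>
> 1. For every $t\in\{1,2,4,\dots,2^k\}$, Alice sends $a_t$ and Bob sends $b_t$, where
> $$a_t=\sum_{j\le t:\ c_j\notin A}j,\qquad b_t=\sum_{j\le t:\ c_j\in B}j.$$
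> 2. For every such $t$ for which $j=a_t-b_t$ lies in $[t]$, Alice says whether $c_j\in A$ and Bob says whether $c_j\in B$.
>
> Output the first tested color that is free. If there is none, output nothing.

This takes two rounds. Each sum fits in $2k+1$ bits, so at most $4(k+1)^2$ bits are sent. Any output is free and known to both players.

**Lemma 2.** *If $|F|\ge q/2^k$, then Sample$(v,k)$ outputs a color with probability at least $1/16$. Given that it does, the color is uniform in $F$.*

*Proof.* Let $p=|F|/q$, and let $t\in\{1,2,4,\dots\}$ be least with $tp\ge1/8$. Then $t\le2^k$, and $(t-1)p\le1/4$ by minimality.

An index $j\le t$ contributes $j$ to $a_t-b_t$ if $c_j\in F$, contributes $-j$ if $c_j\in D$, and contributes $0$ otherwise. So there is an output whenever one of $c_1,\dots,c_t$ lies in $F$ and all the others lie outside $F\cup D$. By (1), each draw lies in $F\cup D$ with probability at most $2p$. This event therefore has probability at least
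$$tp\,\bigl(1-2p(t-1)\bigr)\ge\frac18\cdot\frac12=\frac1{16}.$$

For uniformity, condition on which draws lie in $A$ and which lie in $B$. This fixes all messages, and hence the index of the output. The draw at that index is still uniform in $F$. ∎

## 3. Proof of Theorem 1

Let $r_i=\lfloor q/4^i\rfloor$ and $T=\lceil64\ln(q\log n)\rceil$. Start with every vertex uncolored.

> **Phase $i$, for $i=1,\dots,T$.**
>
> 1. Run Sample$(v,2i)$ for all uncolored $v$, independently and in parallel. The output, if any, is the *proposal* of $v$.
> 2. Toss one public fair coin to order the vertices as $1,\dots,n$ or as $n,\dots,1$. A color is *forbidden* for $v$ if it is at most $r_i$, or if a neighbor earlier in this order has just proposed it. Each vertex whose proposal is not forbidden takes that color permanently.
>
> **Finish.** The players exchange all edges incident to uncolored vertices. Both then color these vertices in increasing order, giving each its least free color.

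Step 2 takes one round: for each proposal, each player sends one bit saying whether an earlier neighbor along that player's edges proposed the same color.

**Correctness and rounds.** Proposals are free colors, and if two neighbors propose the same color, the later one does not take it. So the coloring stays proper. By (1), the finish always finds a free color. There are $3T+1=O(\log\Delta+\log\log n)$ rounds.

**Lemma 3.** *Whatever happened before phase $i$, each uncolored vertex $v$ is colored in phase $i$ with probability at least $1/64$.*

*Proof.* Take $F$ and $d$ at the start of the phase. No vertex has yet used any of the colors $1,\dots,r_{i-1}$, so
$$|F|\ge r_{i-1}\ge4r_i. \tag{2}$$
Since also $|F|\ge1$, we get $|F|\ge r_i+1>q/4^i$. Thus Lemma 2 applies with $k=2i$.

Let $R$ be the set of colors forbidden for $v$. Each of the $d$ uncolored neighbors precedes $v$ with probability $1/2$ and proposes at most one color. By (1) and (2),
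$$\mathbb E|R|\le r_i+\frac d2\le\frac34|F|.$$
The set $R$ is independent of the sampler for $v$. By Lemma 2, $v$ is colored with probability at least
$$\frac1{16}\left(1-\frac{\mathbb E|R|}{|F|}\right)\ge\frac1{64}.\qquad∎$$

**Communication.** By Lemma 3, the expected number of uncolored vertices after $i$ phases is at most $n(63/64)^i$. Per uncolored vertex, phase $i$ costs $O(i^2)$ bits and the finish costs $O(q\log n)$ bits. Since $(63/64)^T\le e^{-T/64}\le1/(q\log n)$, the expected total is at most
$$n\sum_{i\ge1}\left(\frac{63}{64}\right)^{i-1}O(i^2)\;+\;n\left(\frac{63}{64}\right)^{T}O(q\log n)=O(n).$$
This proves Theorem 1. ∎

## 4. A further consequence

With a little more work, we can remove the dependence on $\Delta$ and make the communication bound hold with high probability.

**Theorem 4.** *For every constant $\gamma\ge1$, there is a protocol that always outputs a proper $(\Delta+1)$-coloring within $O(\log\log n)$ rounds. It sends $O(n)$ bits both in expectation and with probability at least $1-n^{-\gamma}$.*

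Together with the lower bound of [FM], this answers the question in [CMNS, §7] about the optimal communication of high-probability protocols: it is $\Theta(n)$.

We may assume $n$ is large. In this section we use the Chernoff bound $\Pr[Z\le\mu/2]\le e^{-\mu/8}$ for a binomial variable $Z$ of mean $\mu$. We first give a cheaper finish. It implements the asymmetric palette sparsification of Assadi and Yazdanyar [AY] with our sampler, using independent priorities as in [McG].

**Lemma 5.** *Given a proper partial coloring with $m$ uncolored vertices, three rounds and $O(m\log^7n)$ bits suffice to complete it properly with probability at least $1/2$. Otherwise both players report failure.*

*Proof.* Let $U$ be the set of uncolored vertices. For $v\in U$, write $F_v$ and $d_v$ for the initial values of $F$ and $d$. Publicly draw independent uniform $x_v\in[0,1]$, and put
$$y_v=\max(x_v,1/n),\qquad \ell_v=\lceil1200(\ln n)^2/y_v\rceil.$$
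Since $\mathbb E[1/y_v]=1+\ln n$, we have $\lambda:=\mathbb E\ell_v=O(\log^3n)$.

In parallel, run $\ell_v$ independent copies of Sample$(v,\lceil\log q\rceil)$ for each $v\in U$. Let $L_v$ be the set of outputs. The players exchange the *conflict edges*, meaning the edges $uv$ inside $U$ with $L_u\cap L_v\ne\emptyset$. Both then process $U$ in decreasing order of $x_v$. Each $v$ gets the least color of $L_v$ not taken by a neighbor. If there is none, $v$ is *stuck* and is skipped.

The players report failure if some vertex is stuck. They also stop and report failure, before sending the corresponding data, if $\sum_v\ell_v>8m\lambda$ or if either player holds more than $8m\lambda^2$ conflict edges. These cutoffs give the claimed bit bound. We bound the probability of each kind of failure in the process run without cutoffs.

*Cutoffs.* A sampler for $v$ outputs any given color with probability at most $1/|F_v|$. So an edge $uv$ inside $U$ is a conflict edge with probability at most $\lambda^2/|F_v|$. As $d_v<|F_v|$, there are at most $m\lambda^2$ conflict edges in expectation. By Markov's inequality, each cutoff is exceeded with probability at most $1/8$.

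*Stuck vertices.* Fix $v$ and $x_v$. Put $f=|F_v|$ and $\mu=(f-1)x_v$. Let $Y$ be $f$ minus the number of neighbors of $v$ in $U$ processed before it. Then $Y$ is distributed as $f-d_v+\mathrm{Bin}(d_v,x_v)$, which by (1) stochastically dominates $1+\mathrm{Bin}(f-1,x_v)$. With probability at least $1-n^{-3}$,
$$Y\ge\frac{1+\mu}{25\ln n}\ge\frac{fy_v}{25\ln n}. \tag{3}$$
The first inequality follows from $Y\ge1$ if $\mu\le24\ln n$, and from the Chernoff bound otherwise. The second holds because $1+\mu\ge\max(fx_v,1)$ and $f\le n$.

Now fix priorities satisfying (3), and all lists other than $L_v$. At least $Y$ colors of $F_v$ are still free when $v$ is processed. By Lemma 2, each sampler for $v$ finds one with probability at least $Y/(16f)\ge y_v/(400\ln n)$. All $\ell_v$ samplers miss with probability at most $n^{-3}$.

The total failure probability is at most $1/4+2n^{-2}\le1/2$. ∎

*Proof of Theorem 4.* Change step 2 of each phase as follows. The players exchange their bits for both orders and use the order that colors more vertices, breaking ties in favor of the increasing order.

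Fix the history before a phase with $m$ uncolored vertices. Call an uncolored vertex *good* for an order if at most half of its uncolored neighbors precede it. Each is good for at least one of the two orders, so one order has at least $m/2$ good vertices. Reveal the samplers in that order. Whatever was revealed before a good vertex, at most $r_i+d/2\le\frac34|F|$ colors are forbidden for it. As in Lemma 3, this order colors it with conditional probability at least $1/64$. The number colored therefore stochastically dominates $\mathrm{Bin}(\lceil m/2\rceil,1/64)$. So the phase colors at least $m/256$ vertices, except with probability $e^{-m/1024}$.

Let $m_0=n/\log^8n$ and $T'=\lceil2048\ln\log n\rceil$. The protocol is:

1. Run up to $T'$ modified phases, stopping once at most $m_0$ vertices are uncolored.
2. If at most $m_0$ remain, run $\lceil(\gamma+1)\log n\rceil$ independent copies of Lemma 5 in parallel, and use the first that succeeds.
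3. If the coloring is still incomplete, exchange adjacency matrices and finish greedily.

The output is always proper, and there are $O(\log\log n)$ rounds. Suppose every executed phase colors at least a $1/256$ fraction of the uncolored vertices. Then step 1 costs $n\sum_i(255/256)^{i-1}O(i^2)=O(n)$ bits. It leaves at most $m_0$ vertices, because $ne^{-T'/256}\le m_0$. Step 2 costs $O(m_0\log^8n)=O(n)$ bits and fails with probability at most $n^{-\gamma-1}$.

Hence the cost is $O(n)$ except with probability at most
$$T'e^{-m_0/1024}+n^{-\gamma-1}\le n^{-\gamma}.$$
The cost is always $O(n^2)$ and $\gamma\ge1$, so its expectation is also $O(n)$. ∎
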